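\documentclass[10pt]{article}

\usepackage{amsfonts,a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Xcal}{{\mathcal X}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\wb}{\overline{w}}

\title{A short proof of the tubular Runge theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

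\begin{document}
\maketitle

\begin{abstract}
Le Fourn's tubular Runge theorem gives the finiteness of the integral points of a variety which stay away from a closed subset, uniformly in the field and in the set of places. We give a short and elementary proof of it, for ample and for big divisors permuted by a Galois group, together with its height bound. The proof attaches to a point and a place an auxiliary point of the variety, obtained by picking the largest term in a polynomial identity. It then remains to count the divisors passing through these auxiliary points.
\end{abstract}

\section*{Introduction}

Few methods are able to bound the heights of the integral points of a variety, and Runge's is the oldest of them. For a curve, in the uniform version due to Bombieri (\cite{BG}, Theorem 9.6.6), it applies to the $S_L$-integral points over a number field $L$ as soon as the points at infinity form more than $|S_L|$ Galois orbits over $L$.

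Levin (\cite{Levin08}, Theorem 4) extended it to the complement of ample or big divisors $D_1,\dots,D_r$ in a smooth projective variety $X$. When the divisors are defined over the base field, his condition reads $m|S_L|<r$, where at most $m$ divisors pass through any one point. On Siegel modular varieties, the boundary makes $m$ too large. This led Le Fourn \cite{LF19} to discard a closed subset $Y$ of $X$, along with a \emph{tubular neighbourhood} $\Vcal$ of $Y$, and to replace $m$ by the largest number $m_Y$ of divisors through a point of $X\backslash Y$.

\begin{thmintro}[Le Fourn; simplified form of Theorem \ref{thmmain}]
Suppose that $D_1,\dots,D_r$ are ample and that $m_Y\geq 1$. Only finitely many points of $X\backslash\bigcup_i D_i$ lie outside $\Vcal$ and are $S_L$-integral for some pair $(L,S_L)$ with $m_Y|S_L|<r$.
\end{thmintro}

Our aim is to give a simpler proof of the complete statement. Here is its principle. Fix finitely many functions on open subsets of $X$. To a point $P$ which is $w$-adically far from $Y$, we attach a point $Q_w\in X\backslash Y$ such that
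\begin{center}
\emph{those of our functions which are regular at $Q_w$ are $w$-adically bounded at $P$.}
\end{center}
The points $Q_w$, for $w\in S_L$, lie on at most $m_Y|S_L|<r$ divisors, so some $D_i$ contains none of them. The affine coordinates of $X\backslash D_i$ are then bounded at $P$ for the places of $S_L$. They are bounded at the other places by integrality, and Northcott's theorem concludes.

Let us compare this with the two approaches we know of. The proof in \cite{LF19}, modelled on Levin's, rests on a dichotomy for rational functions whose common poles lie in $Y$ (Proposition 3.1 there). This is first proved for $M_K$-bounded subsets of affine varieties. It is then carried over to $X$ chart by chart, by constructing regular functions which cut out the polar divisors, and this uses Weil divisors and normality. It is applied once to interpret integrality (Proposition 3.4 there), and again to all the $(m_Y+1)$-tuples of orbits of divisors, over each intermediate field.

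Later work on related questions (\cite{LF20}, \cite{GFP}, \cite{Mello}) uses instead Silverman's local heights of closed subschemes \cite{Sil}. The deduction is then quick, but the work has moved into that theory. One has to construct the local heights and prove that they are compatible with intersections, inclusions, integral models and global heights (see the list in \cite{LF20}, Proposition 2.2).

The proof below never measures how close $P$ is to a divisor, so none of these compatibilities is needed. It uses no $M_K$-bounded sets, no divisors of zeroes or poles, no tuples of divisors and no intermediate fields, and it applies the Nullstellensatz to a single ideal.

Two of its ideas are borrowed. The general plan (discard some divisors at each place of $S_L$ and work with one that remains) is that of \cite{Levin08} and \cite{LF19}, and the latter attributes it to Bilu for curves. Taking the largest term in a Nullstellensatz identity is a classical device of Weil's theory of heights (see \cite{BG}, Lemma 2.2.10, and \cite{Levin08}, Lemma 5). Our contribution is to index the terms of the identity by \emph{points} of $X\backslash Y$, which lets this device prove the theorem on its own.

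Section \ref{secnot} fixes the notations and states the textbook facts we use. Section \ref{seckey} constructs the points $Q_w$ (Proposition \ref{propkey}). In section \ref{secmain}, we state the theorem in full, comment on it and prove it.

\section{Notations and reminders}
\label{secnot}

\begin{itemize}
\item $K$ is a number field, and its finite extensions are taken in a fixed algebraic closure $\Kb$. For $F\subset\Kb$, the set of places of $F$ is $M_F$, and $|\cdot|_w$ extends one of the usual absolute values of $\Q$. We put $\delta_w=1$ if $w$ is archimedean and $\delta_w=0$ otherwise. For a number field, $n_w$ is the local degree at $w$.

\item The sets of places $S_0$, $S_L$ are finite and contain the archimedean places. The ring of $S_L$-integers of $L$ is $\Ocal_{L,S_L}$.

\item If $\wb\in M_{\Kb}$ lies above $w\in M_L$, every absolute value of $\Kb$ above $w$ is of the form $\alpha\mapsto|\sigma(\alpha)|_{\wb}$ with $\sigma\in\Gal(\Kb/L)$.

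\item We write $\log^+y=\log\max(1,y)$. The height of $\alpha\in\Kb$ is
\[
h(\alpha)=\frac{1}{[F:\Q]}\sum_{w\in M_F}n_w\log^+|\alpha|_w,
\]
for any number field $F$ containing $\alpha$. By Northcott's theorem (\cite{BG}, Theorem 1.6.8), there are finitely many algebraic numbers of bounded height and degree.
\end{itemize}

Let $X\subset\P^n_K$ be a projective variety, possibly reducible. Let $Y$ be a closed subscheme of $X$, whose ideal in $\P^n_K$ is generated by forms (that is, homogeneous polynomials) $g_1,\dots,g_s\in K[X_0,\dots,X_n]$. For $P\in X(\Kb)$ with coordinates $x=(x_0,\dots,x_n)$ and $w\in M_{\Kb}$, put
\[
d_w(P)=\max_{1\leq j\leq s}\frac{|g_j(x)|_w}{\|x\|_w^{\deg g_j}},\qquad\text{where }\|x\|_w=\max_i|x_i|_w.
\]
This number does not depend on $x$, and it vanishes exactly when $P\in Y$. For $P\in X(L)$, it only depends on the place of $L$ below $w$. Replacing a constant $g_j$ by $g_jX_0,\dots,g_jX_n$ changes neither $Y$ nor $d_w$, so we assume that the $g_j$ have positive degrees.

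\begin{defi}[Tubular neighbourhood; \cite{LF19}, Definitions 2.1 and 2.2]
\label{deftub}
Let $(c_v)_{v\in M_K}$ be real numbers, almost all zero. The associated \emph{tubular neighbourhood} of $Y$ is the family $\Vcal$ of the sets
\[
V_w=\{P\in X(\Kb)\mid d_w(P)<e^{c_v}\}\qquad(w\in M_{\Kb}\text{ above }v\in M_K).
\]
We write $P\notin\Vcal$ when $P$ lies in none of the $V_w$. This implies $P\notin Y$.
\end{defi}

Ampleness and bigness only enter through their definitions, as follows.

\begin{rem}
\label{remample}
Let $E$ be an effective Cartier divisor on a normal projective variety $X'$ over a number field, and $1_E$ the canonical section of $\Ocal(E)$. For $\nu\geq1$, a basis $\tau_1,\dots,\tau_\ell$ of $H^0(X',\Ocal(\nu E))$ gives a morphism
\[
\varphi=(\tau_1/1_E^{\nu},\dots,\tau_\ell/1_E^{\nu}):X'\backslash E\longrightarrow\A^\ell,
\]
which lifts the map to $\P^{\ell-1}$ defined by $\nu E$. For a suitable $\nu$, the latter map is an embedding if $E$ is ample, and is birational onto its image if $E$ is big. So $\varphi$ is injective on $\Kb$-points in the first case, and is so outside a nowhere dense closed subset in the second. (If $X'$ has several components, big means big on each of them.)
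\end{rem}

\section{The key result}
\label{seckey}

In this section, we identify $X$ and $Y$ with their sets of $\Kb$-points, and polynomials have coefficients in $\Kb$. The statement involves neither divisors nor integral models.

\begin{prop}[Auxiliary points]
\label{propkey}
Let $\Fcal$ be a finite family of functions, each $f\in\Fcal$ being regular on a given Zariski open subset $U_f$ of $X$. There are integers $q,N,C\geq1$ with the following property.

For every point $P\in X\backslash Y$ lying in all the $U_f$ and every $w\in M_{\Kb}$, there is a point $Q\in X\backslash Y$ such that
\begin{equation}
\label{eqkey}
|qf(P)|_w\leq C^{\delta_w}\,d_w(P)^{-N}\qquad\text{for all }f\in\Fcal\text{ with }Q\in U_f.
\end{equation}
\end{prop}

\begin{rem}
The point $Q$ plays the part of a reduction of $P$ modulo $w$, but it lies on $X$ itself and exists at the archimedean places too. For instance, with $X=\P^1$, $Y=\emptyset$ and the two functions $z$ and $1/z$, one can take $Q=0$ if $|z(P)|_w\leq1$ and $Q=\infty$ otherwise.
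\end{rem}

\begin{proof}[Proof of Proposition \ref{propkey}]
We may assume $Y\neq X$. Let $Q\in X\backslash Y$. If $Q\in U_f$, then on an open neighbourhood $W\subset U_f$ of $Q$ we have $f=a/b$, where $a,b$ are forms of the same degree and $b(Q)\neq0$. After multiplying $a$ and $b$ by a form which vanishes on $X\backslash W$ but not at $Q$, the equality $bf=a$ holds on the whole of $U_f$. Taking the product of these denominators, we get forms $b_Q$ and $a_{Q,f}$ such that
\begin{equation}
\label{eqdenom}
b_Q(Q)\neq0,\qquad b_Q\,f=a_{Q,f}\ \text{ on }U_f\quad\text{for all }f\in\Fcal\text{ with }Q\in U_f.
\end{equation}

The common zeroes in $X$ of all the $b_Q$ lie in $Y$, where the $g_j$ vanish. By the Nullstellensatz, there are an integer $N\geq1$, points $Q_1,\dots,Q_t\in X\backslash Y$ and forms $u_{j,k}$ such that
\begin{equation}
\label{eqnull}
g_j^N\equiv\sum_{k=1}^t u_{j,k}\,b_{Q_k}\quad\text{modulo the ideal of }X\qquad(1\leq j\leq s).
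\end{equation}
Choose $q\geq1$ so that the coefficients of the finitely many forms $q\,u_{j,k}\,a_{Q_k,f}$ are algebraic integers. Then choose $C\geq1$ so that, for each of these forms and each embedding of $\Kb$ into $\mathbb C$, the moduli of the coefficients add up to at most $C/t$.

Now let $P$ and $w$ be given. Take coordinates $x$ of $P$ with $\|x\|_w=1$, and $j$ such that $|g_j(x)|_w=d_w(P)$. Evaluate \eqref{eqnull} at $x$, let $k$ be the index of a term of largest absolute value, and put $Q=Q_k$. Then
\[
d_w(P)^N\leq t^{\delta_w}\,|u_{j,k}(x)\,b_Q(x)|_w.
\]
If $Q\in U_f$, we multiply by $|qf(P)|_w$ and use \eqref{eqdenom}, which gives
\[
d_w(P)^N\,|qf(P)|_w\leq t^{\delta_w}\,|q\,u_{j,k}(x)\,a_{Q,f}(x)|_w\leq C^{\delta_w}.\qedhere
\]
\end{proof}

\section{The main result: statement and proof of the tubular Runge theorem}
\label{secmain}

We keep the labels of \cite{LF19} (section 5, Theorem 1), whose conclusions are (R1) and (R2). The height bound from which they follow is recorded as (R0).

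\begin{thm}[Tubular Runge theorem]
\label{thmmain}
\hspace*{\fill}

\textbf{(H0)} Let $K'/K$ be a finite Galois extension of number fields, $S_0$ a set of places of $K$, and $\Ocal$ the integral closure of $\Ocal_{K,S_0}$ in $K'$.

\textbf{(H1)} Let $\Xcal$ be a normal projective $\Ocal_{K,S_0}$-scheme with generic fibre $X$. Let $D_1,\dots,D_r$ be effective Cartier divisors on $\Xcal_\Ocal$ whose union comes by base change from a Cartier divisor $D$ on $\Xcal$. Assume that their generic fibres $(D_i)_{K'}$ are permuted by $\Gal(K'/K)$, and let $r_L$ be the number of their orbits under $\Gal(K'L/L)$.

\textbf{(H2)} Let $Y$ be a closed subscheme of $X$, and $\Vcal$ a tubular neighbourhood of $Y$, with $d_w$ and $(c_v)$ as in Definition \ref{deftub}. Let $m_Y\geq0$ be the least integer such that any $m_Y+1$ of the $(D_i)_{K'}$ meet only inside $Y_{K'}$.

\textbf{(TRC)} Consider the pairs $(L,S_L)$, with $L/K$ finite and $S_L$ containing the places above $S_0$, such that
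\[
m_Y|S_L|<r_L.
\]
Let $\Sigma$ be the set of points $P\notin\Vcal$ which belong to $(\Xcal\backslash D)(\Ocal_{L,S_L})$ for at least one such pair.

Then the following holds.

\textbf{(R0)} Let $\varphi_i:X_{K'}\backslash(D_i)_{K'}\to\A^{\ell_i}_{K'}$ $(1\leq i\leq r)$ be any morphisms. There are integers $q,N,C\geq1$, independent of $(c_v)$, such that for every $P\in\Sigma$ there is an index $i$ for which all the coordinates $f$ of $\varphi_i$ satisfy
\begin{equation}
\label{eqheight}
h(qf(P))\leq\log C+\frac{N}{[K:\Q]}\sum_{v\in M_K}n_v\max(0,-c_v).
\end{equation}

\textbf{(R1)} If the $(D_i)_{K'}$ are ample and $m_Y\geq1$, then $\Sigma$ is finite.

\textbf{(R2)} If the $(D_i)_{K'}$ are big and $m_Y\geq1$, then $\Sigma\backslash Z(\Kb)$ is finite for some proper closed subset $Z$ of $X_{K'}$, which only depends on the $(D_i)_{K'}$.
\end{thm}

\begin{rem}
\hspace*{\fill}

$(a)$ The condition $m_Y\geq1$ is tacit in \cite{LF19}, where it is used to bound $[L:\Q]$, and it cannot be removed. Indeed, take $\Xcal=\P^1_\Z$, $D=D_1=\{X_0=0\}$, $Y=D_\Q$, $g_1=X_0$ and all $c_v=0$. Then $m_Y=0$, every pair satisfies (TRC), and $\Sigma$ contains $(1:\zeta)$ for every root of unity $\zeta$. When $m_Y=0$, the bound (R0) still holds, and the proof below gives (R1) and (R2) for points of bounded degree.

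$(b)$ The integers $q,N,C$ are read off from the identities \eqref{eqdenom}, \eqref{eqnull} and \eqref{eqint}, of which finitely many are used. As in \cite{LF19}, the bound is thus explicit once the auxiliary functions are known well enough. Moreover, \eqref{eqheight} shows that it grows at most linearly in the $|c_v|$ when $\Vcal$ shrinks.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\hspace*{\fill}

\textbf{\textit{(R0)}} Put $U_i=X_{K'}\backslash(D_i)_{K'}$. If $f$ is a coordinate of $\varphi_i$ and $\sigma\in\Gal(\Kb/K)$, the conjugate $f^\sigma$ is regular on $\sigma(U_i)$ and satisfies $f^\sigma(\sigma P)=\sigma(f(P))$. Let $\Fcal$ be the finite family of all these $f^\sigma$, with these domains, and let $q,N,C$ be given by Proposition \ref{propkey}.

Put $\Ucal=\Xcal\backslash D$, so that $\Ucal_{K'}=\bigcap_iU_i$. Global sections commute with the flat base change $\Ocal_{K,S_0}\to K'$ (\cite{Har}, Proposition III.9.3). Hence each $f\in\Fcal$ is on $\Ucal_{K'}$ a finite sum
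\begin{equation}
\label{eqint}
f=\sum_k\alpha_{f,k}F_{f,k},\qquad\alpha_{f,k}\in K',\quad F_{f,k}\in\Gamma(\Ucal,\Ocal_\Ucal).
\end{equation}
Multiplying $q$ and $C$ by the same positive integer preserves \eqref{eqkey}, so we may assume that all the $q\alpha_{f,k}$ are algebraic integers.

Now let $(L,S_L)$ satisfy (TRC), and let $P\in\Ucal(\Ocal_{L,S_L})$ with $P\notin\Vcal$. The values $F_{f,k}(P)$ lie in $\Ocal_{L,S_L}$, so for all $f\in\Fcal$,
\begin{equation}
\label{eqoutside}
|qf(P)|_{w'}\leq1\qquad\text{for every }w'\in M_{\Kb}\text{ not above }S_L.
\end{equation}

For each $w\in S_L$, choose one place $\wb$ of $\Kb$ above $w$, and let $Q_w\notin Y$ be a point attached to $(P,\wb)$ by Proposition \ref{propkey}. Each $Q_w$ lies on at most $m_Y$ of the divisors. As $m_Y|S_L|<r_L$, there is an orbit of divisors under $\Gal(\Kb/L)$ none of whose members contains any $Q_w$. Let $(D_i)_{K'}$ belong to this orbit, and let $f$ be a coordinate of $\varphi_i$.

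For $w\in S_L$ above $v\in M_K$ and $\sigma\in\Gal(\Kb/L)$, we have $\sigma P=P$ and $Q_w\in\sigma(U_i)$. So \eqref{eqkey} applies to $f^\sigma$, and since $d_w(P)\geq e^{c_v}$,
\[
|\sigma(qf(P))|_{\wb}=|qf^\sigma(P)|_{\wb}\leq C^{\delta_w}e^{-Nc_v}.
\]
As $\sigma$ varies, this bounds $qf(P)$ at all the places of $\Kb$ above $w$. Together with \eqref{eqoutside}, we obtain
\[
\log^+|qf(P)|_{w'}\leq\delta_v\log C+N\max(0,-c_v)
\]
for every $v\in M_K$ and every $w'\in M_{\Kb}$ above $v$. Inserting this in the definition of the height gives \eqref{eqheight}.

\textbf{\textit{(R1)}} and \textbf{\textit{(R2)}} By Remark \ref{remample}, we can choose each $\varphi_i$ injective on the $\Kb$-points outside a nowhere dense closed subset $Z_i$ of $X_{K'}$, with $Z_i=\emptyset$ in the ample case. Put $Z=\bigcup_iZ_i$.

Since $m_Y\geq1$, condition (TRC) gives $[L:\Q]\leq2|S_L|<2r$. The numbers $qf(P)\in K'L$ in \eqref{eqheight} therefore have bounded degree and bounded height, so they lie in a finite set by Northcott's theorem. Thus every $P\in\Sigma$ is sent by one of the $\varphi_i$ into a fixed finite set. As the $\varphi_i$ are injective outside $Z$, the set $\Sigma\backslash Z(\Kb)$ is finite.
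\end{proof}

\begin{rem}
\hspace*{\fill}

$(a)$ The mixed condition mentioned in \cite{LF19} (Remark 5.1 $(b)$) is obtained in the same way. Suppose that $|S_L|=s_1+s_2$, and that $P\notin V_w$ is only known above $s_2$ places of $S_L$. At the $s_1$ others, use Proposition \ref{propkey} for the empty subscheme, defined by $X_0,\dots,X_n$, for which $d_w=1$. Take for $q$ the product of the two values of $q$, and enlarge $C$ accordingly. The points $Q_w$ lie on at most $s_1m_\emptyset+s_2m_Y$ divisors, so \eqref{eqheight} holds as soon as this number is less than $r_L$.

$(b)$ In the proof of (R0), condition (TRC) only serves to ensure that any $|S_L|$ points of $X\backslash Y$ miss some orbit of divisors, and it can be replaced by this weaker hypothesis. A refinement of this kind was used by Box and Le Fourn \cite{BLF} for the Siegel modular variety $A_2(2)$, in the language of graphs of intersection.
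\end{rem}

\end{document}
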